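\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Clonal Diversity Conditioned on the Time of Cancer Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tumor that shrinks under therapy can grow back from resistant clones that arise during treatment. We ask how the diversity of these clones depends on the time of recurrence in a two-type branching process. Leder and Wang found the limit of the expected Simpson's Index conditioned on early recurrence, assuming that sensitive cells decay deterministically and that resistant cells never die. They conjectured that this limit decreases as recurrence becomes earlier. We prove the conjecture and remove both assumptions. We also condition on the exact recurrence time, and show that the Simpson's Index and the number of clones concentrate at explicit values. This holds uniformly over all early times, and for late times up to a threshold that we determine. At the threshold, the tumor consists of finitely many clones with Dirichlet frequencies. Past it, on the logarithmic time scale of the model, there is a single clone. Finally, under the assumptions of Leder and Wang, we show for every initial tumor size that an earlier recurrence gives a stochastically finer partition into clones.
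\end{abstract}

\section{Introduction}

Resistance to a cancer drug can often be acquired through many different mutations, so a recurrent tumor may contain many resistant clones. Their number and relative sizes affect the prospects of a second treatment. The time of recurrence is much easier to observe than the clones are, and it is natural to ask what it reveals about them.

We study this question in a branching process model in which a declining population of sensitive cells produces resistant clones by rare mutations. Foo and Leder \cite{FL} analyze the typical path by which such a population escapes extinction. Hanagal, Leder and Wang \cite{HLW} show that the recurrence time concentrates at a deterministic value, and compute the large deviations rate of recurring $y$ time units earlier. The closest work to ours is that of Leder and Wang \cite{LW}. For fixed $y$, they obtain the limit $S_c(y)$ of the scaled expected Simpson's Index conditioned on early recurrence. Their result requires a deterministic sensitive population and resistant clones without cell death, and it evaluates the index at a deterministic time. They conjecture that $S_c$ is decreasing, and they leave open whether their comparison of clone numbers survives cell death. Leder, Sun, Wang and Zhang \cite{LSWZ} allow cell death and random sensitive cells, and prove convergence in probability of both indices at recurrence. They do not condition on the recurrence time.

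Our methods draw on a second body of work. Tavar\'e \cite{T} relates the families of a birth process with constant immigration to the Ewens sampling formula, which Pennings and Hermisson \cite{PH} use to count the origins of a selective sweep. When the immigration rate varies, the clone sizes given their sum are distributed as the cycle lengths of a permutation with cycle weights. The representation of such structures by conditioned and exponentially tilted Poisson variables is standard; see \cite{ABT,BUV,EU}. Tilting is also central to \cite{HLW,LW}. The additional difficulties here are that the weights are random, that they depend on the tumor size and on time, and that we condition on a first passage time.

In Proposition \ref{prop:mono}, we prove the conjecture of \cite{LW}. In Theorem \ref{thm:exact}, we obtain a law of large numbers for the Simpson's Index and the number of clones given the exact recurrence time, in the fully stochastic model with cell death. In Theorem \ref{thm:early}, we deduce the main theorem of \cite{LW} without its two assumptions, as convergence in $L^1$ rather than of means, and uniformly in $y$. Corollary \ref{cor:dom} settles the question about clone numbers. In Theorem \ref{thm:late}, we describe late recurrence and show that the range of times in Theorem \ref{thm:exact} cannot be enlarged. In Theorem \ref{thm:finite}, we prove a non-asymptotic form of the conjecture.

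Section \ref{sec:model} sets out the model and the earlier results. Section \ref{sec:limits} concerns the limiting indices, and Section \ref{sec:results} contains the results under conditioning. A summary follows in Section \ref{sec:summary}, and the proofs are in Sections \ref{sec:proof_limits} and \ref{sec:proof_results}.

\section{Models and Previous Results}\label{sec:model}

The sensitive population $Z_0^n$ is a linear birth-death process with $Z_0^n(0)=n$, birth rate $r_0\ge0$, death rate $d_0$, and $\lambda_0=r_0-d_0<0$. Fix $\mu>0$ and $\alpha\in(0,1)$, and put $\nu=\mu n^{-\alpha}$. Given $Z_0^n$, mutations form a Poisson process of rate $\nu Z_0^n(t)$. Each mutation starts an independent clone from one cell. A clone is a birth-death process $Z$ with birth rate $r_1$, death rate $d_1\ge0$, and $\lambda_1=r_1-d_1>0$. We write $Z_1^n(t)$ for the total number of resistant cells, with $Z_1^n(0)=0$. By the explicit law of a linear birth-death process \cite{AN}, for $k\ge1$,
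\begin{equation}\label{eq:geom}
\PP(Z(u)=k)=\frac{\beta'(u)\beta(u)^{k-1}}{r_1},\qquad \beta(u)=\frac{r_1(e^{\lambda_1u}-1)}{r_1e^{\lambda_1u}-d_1}.
\end{equation}

Let $I_n(t)$ be the number of clones alive at time $t$, and let $X_i(t)$ be their sizes. The Simpson's Index is
\[
R_n(t)=\sum_{i=1}^{I_n(t)}\left(\frac{X_i(t)}{Z_1^n(t)}\right)^2,
\]
with $R_n(t)=0$ if there is no clone. The recurrence time is $\gamma_n=\inf\{t:Z_1^n(t)>n\}$, and we put $I_n(\gamma_n)=0$ if $\gamma_n=\infty$. Let $\zeta_n$ solve $\EE Z_1^n(\zeta_n)=n$. Since $\EE Z_1^n(t)=\nu n(e^{\lambda_1t}-e^{\lambda_0t})/(\lambda_1-\lambda_0)$,
\begin{equation}\label{eq:zeta}
e^{\lambda_1\zeta_n}\sim(\lambda_1-\lambda_0)/\nu .
\end{equation}
Theorem 1 of \cite{HLW} states that $\gamma_n-\zeta_n\to0$ in probability. Early recurrence is the event $A_{n,y}=\{\gamma_n\le\zeta_n-y\}$.

Recurrence at time $t$ requires an upward jump from $n$. We therefore use the following version $\PP_t$ of $\PP(\cdot\mid\gamma_n=t)$, which is defined for every $t>0$. For a function $F$ of the history before the last jump,
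\begin{equation}\label{eq:palm}
\EE_t[F]=\frac{\EE[(\nu Z_0^n(t)+r_1n)F;\ Z_1^n(t)=n,\ \gamma_n>t]}{\EE[\nu Z_0^n(t)+r_1n;\ Z_1^n(t)=n,\ \gamma_n>t]}.
\end{equation}
One cell is then added. It founds a new clone with probability $\nu Z_0^n(t)/(\nu Z_0^n(t)+r_1n)$, and otherwise it is the daughter of a uniformly chosen resistant cell.

For $y\in\mathbb R$, let $\theta_y<1$ be the unique solution of
\begin{equation}\label{eq:theta}
\int_0^\infty\frac{e^{(\lambda_0+\lambda_1)s}}{(e^{\lambda_1s}-\theta_y)^2}\,ds=\frac{e^{\lambda_1y}}{\lambda_1-\lambda_0}.
\end{equation}
For $y>0$, this is the parameter $\theta_y^*$ of \cite{LW}. Define
\begin{align*}
S(y)&=\frac{2r_1(\lambda_1-\lambda_0)^2}{\mu\lambda_1}\,e^{-2\lambda_1y}\int_0^\infty\frac{e^{(\lambda_0-2\lambda_1)s}}{(1-\theta_ye^{-\lambda_1s})^3}\,ds,\\
J(y)&=\frac{\mu\lambda_1}{r_1}\int_0^\infty\frac{e^{\lambda_0s}}{1-\theta_ye^{-\lambda_1s}}\,ds.
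\end{align*}
When $d_1=0$, the function $S$ is the $S_c$ of \cite{LW}. Theorem 2 of that paper states that if $d_1=0$, if $Z_0^n(t)$ is replaced by $ne^{\lambda_0t}$, and if $y>0$ is fixed, then
\begin{equation}\label{eq:LW}
n^{1-\alpha}\,\EE[R_n(\zeta_n-y)\mid A_{n,y}]\to S(y).
\end{equation}
We do not use \eqref{eq:LW} in our proofs.

We write $\rho=-\lambda_0/\lambda_1$ and $\kappa=\min(\rho,1)$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. A quantity is \emph{negligible} if it tends to zero faster than every power of $n$.

\section{Results on the limiting diversity indices}\label{sec:limits}

\begin{proposition}\label{prop:mono}
The function $S$ is strictly decreasing on $\mathbb R$, with
\[
S(-\infty)=\infty,\qquad S(0)=\frac{2r_1(\lambda_1-\lambda_0)^2}{\mu\lambda_1(2\lambda_1-\lambda_0)},\qquad S(\infty)=\frac{r_1}{\mu}.
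\]
The function $J$ is strictly increasing, and $(\log J)'\le\lambda_1$.
\end{proposition}

The value $S(0)$ is the unconditioned limit found in \cite{LW,LSWZ}, so this proves both parts of the conjecture of \cite{LW}. The value at infinity matches the Ewens sampling formula with parameter $\mu n^{1-\alpha}/r_1$, which describes a sensitive population that does not decay at all.

\section{Results on diversity indices conditioned on the recurrence time}\label{sec:results}

Theorems \ref{thm:exact}, \ref{thm:early} and \ref{thm:late} concern the model of Section \ref{sec:model}, with no further restriction on its parameters. They also hold if $Z_0^n(t)$ is replaced by $ne^{\lambda_0t}$, in which case the proofs only become simpler. Given times $t_n>0$, we put
\[
y_n=\zeta_n-t_n,\qquad \omega_n=n^{1-\alpha}/S(y_n).
\]

\subsection{Diversity given the exact recurrence time}

\begin{theorem}\label{thm:exact}
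If $\omega_n\to\infty$, then
\[
\EE\left[\left(\frac{n^{1-\alpha}R_n(\gamma_n)}{S(y_n)}-1\right)^2+\left(\frac{I_n(\gamma_n)}{n^{1-\alpha}J(y_n)}-1\right)^2\,\middle|\,\gamma_n=t_n\right]\to0 .
\]
In particular, for each $y_0\in\mathbb R$, the convergence is uniform over $0<t_n\le\zeta_n-y_0$.
\end{theorem}

Thus the recurrence time determines both indices to first order, and $\omega_n$ is the effective number of clones $1/R_n(\gamma_n)$. There is no lower bound on $t_n$. The theorem applies even to a recurrence that occurs in bounded time.

\subsection{Diversity conditioned on early recurrence}

\begin{theorem}\label{thm:early}
Uniformly over $0\le y<\zeta_n$, each of the quantities
\[
n^{1-\alpha}R_n(\gamma_n)-S(y),\qquad n^{1-\alpha}R_n(\zeta_n-y)-S(y),\qquad \frac{I_n(\gamma_n)}{n^{1-\alpha}J(y)}-1
\]
tends to zero in $L^1$ under $\PP(\cdot\mid A_{n,y})$.
\end{theorem}

The statement about the second quantity contains \eqref{eq:LW}. It shows that randomness of the sensitive population does not change the limit, and that cell death multiplies it by $r_1/\lambda_1$.

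\begin{corollary}\label{cor:dom}
For every $y>0$,
\[
\liminf_{n\to\infty}\inf_{x>0}\big[\PP(I_n(\gamma_n)\ge x\mid A_{n,y})-\PP(I_n(\gamma_n)\ge x)\big]\ge0 .
\]
\end{corollary}

Proposition 3 of \cite{LW} gives this for deterministic decay, $d_1=0$, and $\alpha>\max\{1/2,\lambda_1/(\lambda_1-\lambda_0)\}$. None of these conditions is needed.

\subsection{Diversity at late recurrence}

\begin{theorem}\label{thm:late}
Suppose that $t_n=O(\log n)$ and $\omega_n\to\omega\in[0,\infty)$. Put $\chi=((1+\kappa)\omega)^{1+\kappa}/\kappa$. Given $\gamma_n=t_n$, the number of clones at recurrence and their frequencies, listed in random order, converge jointly in law to $(I;D_1,\dots,D_I)$. Here
\[
\PP(I=i)\ \propto\ \frac{\chi^{i-1}}{i!\,\Gamma(i\kappa)},\qquad i\ge1,
\]
and given $I$, the vector $D$ is Dirichlet with all parameters equal to $\kappa$. If $\omega=0$, then $I=1$.
\end{theorem}

The bound $t_n=O(\log n)$ is automatic when $\omega>0$, and in that case $R_n(\gamma_n)$ has a nondegenerate limit. When $\omega_n\to0$, we have $\omega_nR_n(\gamma_n)\to0$ trivially. Hence the condition $\omega_n\to\infty$ in Theorem \ref{thm:exact} is necessary as well as sufficient. For $\rho\ne1$, the proof shows that $S(y)\asymp e^{-\lambda_1y\kappa/(1+\kappa)}$ for $y\le0$. The transition from many clones to one therefore occurs at
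\[
t=\zeta_n+\frac{(1+\kappa)(1-\alpha)}{\kappa\lambda_1}\log n+O(1).
\]

\subsection{Monotonicity for a fixed initial size}

Under the assumptions of \cite{LW}, monotonicity holds before any limit is taken. We label the $n+1$ resistant cells at recurrence in order of appearance, so that the clones form a partition of $\{1,\dots,n+1\}$.

\begin{theorem}\label{thm:finite}
Suppose that $d_1=0$ and that $Z_0^n(t)$ is replaced by $ne^{\lambda_0t}$. For every $n\ge1$ and $0<t'<t$, the partitions at recurrence under $\PP_{t'}$ and $\PP_t$ can be coupled so that the first refines the second. Consequently, given $A_{n,y}$, the number $I_n(\gamma_n)$ is stochastically nondecreasing in $y<\zeta_n$, and $R_n(\gamma_n)$ is stochastically nonincreasing.
\end{theorem}

The same coupling orders every index that is monotone under merging of clones, such as the Shannon entropy or the size of the largest clone.

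Deterministic decay cannot be dropped from Theorem \ref{thm:finite}. Take $n=1$ and $d_1=0$. By \eqref{eq:palm}, the probability of two clones is an increasing function of $\EE[Z_0^1(t)\mid Z_1^1(t)=1]$. For small $t$, this conditioning weights a sensitive path by $\int_0^tZ_0^1(s)\,ds$ to first order. The expectation is therefore $1+(3r_0-d_0)t/2+O(t^2)$, which initially increases if $d_0<3r_0$.

\section{Summary}\label{sec:summary}

We have determined the clonal diversity of a recurrent tumor as a function of its recurrence time, for all times of order at most $\log n$, in the fully stochastic model. An earlier recurrence gives more clones and a smaller Simpson's Index, although the scaled index stays above $r_1/\mu$ in the limit. A sufficiently late recurrence comes from one clone. We have not described the clones for times much larger than $\log n$, and we do not know whether Theorem \ref{thm:finite} holds for $d_1>0$.

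\section{Proofs of results in Section \ref{sec:limits}}\label{sec:proof_limits}

From now on we write $r,d,\lambda$ for $r_1,d_1,\lambda_1$, and we drop the superscript $n$.

\subsection{Proof of Proposition \ref{prop:mono}}

For $b>0$ and $j\ge0$, let
\[
\Lambda_j(b)=j!\int_0^\infty\frac{(1+w)^{-\rho}}{(b+w)^{j+1}}\,dw .
\]
Then
\begin{equation}\label{eq:logder}
\Lambda_j'=-\Lambda_{j+1},\qquad b\Lambda_{j+1}\le(j+1)\Lambda_j .
\end{equation}
Put $b_y=1-\theta_y$. The substitution $w=e^{\lambda s}-1$ gives
\begin{equation}\label{eq:SJ}
\Lambda_1(b_y)=\frac{e^{\lambda y}}{1+\rho},\qquad S(y)=\frac r\mu\,\frac{\Lambda_2(b_y)}{\Lambda_1(b_y)^2},\qquad J(y)=\frac\mu r\,\Lambda_0(b_y).
\end{equation}
Since $\Lambda_1$ decreases from $\infty$ to $0$, the number $b_y$ is well defined and decreases from $\infty$ to $0$ as $y$ increases. Also $b_0=1$, which gives the value of $S(0)$.

Let $W$ satisfy $\PP(W>w)=(1+w)^{-\rho}$, and put $U=W/(b+W)\in(0,1)$ and $u_j=\EE U^j$. By Fubini's theorem, $b^j\Lambda_j=(j-1)!\,\EE[1-(1-U)^j]$ for $j\ge1$. That is,
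\[
b\Lambda_1=u_1,\qquad b^2\Lambda_2=2u_1-u_2,\qquad b^3\Lambda_3=2(3u_1-3u_2+u_3).
\]
For later use, we note that
\begin{equation}\label{eq:comp}
b\Lambda_1(b)\text{ is decreasing in }b,\qquad \Lambda_1\le b\Lambda_2\le2\Lambda_1 .
\end{equation}
The derivative of $\Lambda_2/\Lambda_1^2$ is $(2\Lambda_2^2-\Lambda_1\Lambda_3)/\Lambda_1^3$. Since $u_3\le u_2<u_1$,
\[
\tfrac12b^4(2\Lambda_2^2-\Lambda_1\Lambda_3)=u_1^2-u_1u_2+u_2^2-u_1u_3\ge(u_1-u_2)^2>0 .
\]
Hence $S$ is strictly decreasing. The limits at $\pm\infty$ follow from $S=(r/\mu)(2u_1-u_2)/u_1^2$, because $U\to1$ as $b\to0$ and $U\to0$ as $b\to\infty$. Finally, $(\log J)'=\lambda\Lambda_1^2/(\Lambda_0\Lambda_2)$, which lies in $(0,\lambda]$ by \eqref{eq:logder} and \eqref{eq:comp}. \qed

\section{Proofs of results in Section \ref{sec:results}}\label{sec:proof_results}

We first describe the clone sizes at a fixed time $t$. We then show that passing from the condition $Z_1(t)=n$ to the condition $\gamma_n=t$ costs only a constant factor. Throughout,
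\[
K=\nu n/r,\qquad L=\log^2n,\qquad \delta=n^{-\alpha/3},\qquad m=re^{\lambda t}/\lambda,\qquad \beta=\beta(t).
\]
We use two standard facts. Let $N=(N_k)_{k\ge1}$ be independent Poisson variables with means $\pi_k$, let $X=\sum kN_k$, and let $e_k$ be the $k$-th unit vector. First, for $F\ge0$,
\begin{equation}\label{eq:mecke}
\EE[XF(N)]=\sum_kk\pi_k\,\EE[F(N+e_k)].
\end{equation}
Second, put $\sigma^2=\sum k^2\pi_k$. The Berry--Esseen bound for compound Poisson laws \cite{M} states that the distribution function of $(X-\EE X)/\sigma$ differs from the standard normal one by at most an absolute constant times $\sigma^{-3}\sum k^3\pi_k$.

\subsection{Clone sizes at a fixed time}

Let $N_k$ be the number of clones of size $k$ at time $t$. Given $Z_0$, the $N_k$ are independent Poisson variables with means $w_k=\nu\int_0^tZ_0(s)\PP(Z(t-s)=k)\,ds$. For $x\in[0,1]$, define $s(x)\in[0,t]$ by $\beta(t-s(x))=(1-x)\beta$. By \eqref{eq:geom},
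\begin{equation}\label{eq:weights}
w_k=\frac{c_k\beta^k}{k},\qquad c_k=\frac\nu r\int_0^1Z_0(s(x))\,k(1-x)^{k-1}\,dx .
\end{equation}
Here $k(1-x)^{k-1}$ is the density of the minimum of $k$ independent uniform variables. Let
\[
g_k=\EE c_k=K\int_0^1e^{\lambda_0s(x)}k(1-x)^{k-1}\,dx .
\]
Since $s(x)$ is increasing, $g_k$ is nondecreasing in $k$. Clearly $g_k/k$ is nonincreasing.

\begin{lemma}\label{lem:sums}
Uniformly in $t>0$ and $x\in[0,1]$,
\begin{equation}\label{eq:approx}
1\le e^{\lambda_0s(x)}(1+mx)^\rho\le1+Cx .
\end{equation}
Let $q=\ell/(1+\ell)$ and $j\in\{0,1,2\}$. As $\ell\to\infty$, uniformly in $t>0$,
\[
\sum_kk^{j-1}g_kq^k\sim Km^j\Lambda_j(m/\ell).
\]
\end{lemma}

\begin{proof}
Inverting \eqref{eq:geom} gives $e^{\lambda u}=(r-d\beta(u))/(r(1-\beta(u)))$, and hence
\[
e^{\lambda s(x)}=1+\frac{r(e^{\lambda t}-1)x}{\lambda+d(1-\beta)+d\beta x}.
\]
Since $1-\beta\le e^{-\lambda t}$, we have $0\le1+mx-e^{\lambda s(x)}\le Cmx(e^{-\lambda t}+x)\le Cx(1+mx)$. The denominator is at most $r$, so $e^{\lambda s(x)}\ge\max(1,e^{\lambda t}x)\ge c(1+mx)$. These two bounds give \eqref{eq:approx}.

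Next, $1-q(1-x)=q(1/\ell+x)$. Summing the geometric series and its derivatives gives
\[
\sum_kk^jq^k(1-x)^{k-1}=\frac{j!\,(1+O(1/\ell+x))}{(1/\ell+x)^{j+1}}.
\]
Put $f(x)=j!(1+mx)^{-\rho}(1/\ell+x)^{-j-1}$. The sum in the lemma equals $K\int_0^1f(x)(1+O(1/\ell+x))\,dx$, while $\int_0^\infty f=m^j\Lambda_j(m/\ell)$. For fixed $\epsilon>0$, we have $\int_\epsilon^\infty f\le C_\epsilon m^{-\rho}$. Since $m\ge1$, we also have $\int_0^1f\ge cm^{-\rho}\log\ell$. Thus the range $x>\epsilon$ makes a vanishing relative contribution to both integrals, and we let $\epsilon\to0$.
\end{proof}

\subsection{The first passage estimate}

\begin{lemma}\label{lem:passage}
Let $\eta=(r+d)/(2r)<1$, and let $n$ be sufficiently large. For every $t>0$, every path with $Z_0\le nL$ on $[0,t]$, and $0\le j\le n$,
\[
\PP(\gamma_n\le t\mid Z_1(t)=j,\ Z_0)\le\eta^{n+1-j}+dnt\,\eta^{n/2}.
\]
\end{lemma}

\begin{proof}
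We condition on $Z_0$ throughout, and write $p_j(t)=\PP(Z_1(t)=j)$.

We first bound the number of clones. Let $V_1,\dots,V_j$ be independent uniform variables with increasing rearrangement $V_{(i)}$. Let $f(x)=\nu Z_0(s(x))/r$, so that $f\le KL$. By the exponential formula and \eqref{eq:weights},
\[
\EE[u^{I_n(t)};Z_1(t)=j]=\frac{p_0\beta^j}{j!}\sum_{\pi}\prod_{\sigma}uc_{|\sigma|}=\frac{p_0\beta^j}{j!}\,\EE\prod_{i=1}^j\big(uf(V_{(i)})+i-1\big).
\]
Here $\pi$ runs over the permutations of $\{1,\dots,j\}$, and $\sigma$ over the cycles of $\pi$. For the second equality, write $c_{|\sigma|}=\EE f(\min_{i\in\sigma}V_i)$ and build $\pi$ by inserting the elements in increasing order of $V_i$. Each element either starts a cycle or is placed after an earlier element. Differentiating at $u=1$ gives, for $j\le n$,
\[
\EE[I_n(t)\mid Z_1(t)=j]\le\sum_{i=1}^j\frac{KL}{KL+i-1}\le CKL\log n=o(n).
\]
Now use \eqref{eq:mecke}, its analogue $\EE[I_n(t);Z_1(t)=j]=\sum_kw_kp_{j-k}$, and the bounds $w_{k+1}\le w_k\le KL$. We obtain
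\begin{equation}\label{eq:ratio}
(j+1)p_{j+1}=w_1p_j+\sum_{k\ge1}(k+1)w_{k+1}p_{j-k}\le w_1p_j+\sum_{k\ge1}(k+1)w_kp_{j-k}\le(j+o(n))p_j .
\end{equation}
This holds uniformly for $j\le n$, and at every time $s\in(0,t]$.

Let $v_j(s)=\PP(Z_1(s)=j,\gamma_n\le s)$, and let $B_j(s)=\nu Z_0(s)+rj$ be the upward jump rate. For $0\le j\le n$, both $p$ and $v$ solve the forward equations
\[
v_j'=(\mathcal Lv)_j:=B_{j-1}v_{j-1}+d(j+1)v_{j+1}-(B_j+dj)v_j ,
\]
with $v_{-1}=0$. Moreover, $v_{n+1}=p_{n+1}$ and $v_j(0)=0$. Put $\epsilon=dn\eta^{n/2}$ and $\phi_j(s)=(\eta^{n+1-j}+\epsilon s)p_j(s)$. Then
\[
\phi_j'-(\mathcal L\phi)_j=\epsilon p_j+(1-\eta)\eta^{n-j}\big[\eta B_{j-1}p_{j-1}-d(j+1)p_{j+1}\big].
\]
For $j\ge n/2$, two applications of \eqref{eq:ratio} give $(j+1)p_{j+1}\le(1+o(1))(j-1)p_{j-1}$. The bracket is then nonnegative, because $\eta r>d$. For $j<n/2$, \eqref{eq:ratio} gives $(j+1)p_{j+1}\le np_j$, so the negative term is at most $\epsilon p_j$ in absolute value. Thus $\phi$ is a supersolution that dominates $v$ at $s=0$ and at $j=n+1$. The system is finite and has nonnegative off-diagonal coefficients, so $v_j\le\phi_j$.
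\end{proof}

\subsection{A change of measure}

In this subsection, $0<t\le C_0\log n$ for a fixed $C_0$, and $1\le\ell\le n$. All estimates are uniform in $t$ and $\ell$. Put $q=\ell/(1+\ell)$ and $z=q/\beta$, and let $\QQ$ have density proportional to $z^{Z_1(t)}$ with respect to $\PP$. Under $\QQ$, given $Z_0$, the $N_k$ are independent Poisson variables with means $c_kq^k/k$. The measures $\PP$ and $\QQ$ agree once we condition on $Z_1(t)$.

Write $Z_0=\xi_1+\dots+\xi_n$, where $\xi_i$ counts the sensitive descendants of the $i$-th initial cell. Let $G$ be the event that $\xi_i\le L$ on $[0,t]$ for all $i$. Put $\tilde g_k=\EE_\QQ[c_k\mid G]$ and $h=\max(1,g_{\lceil\ell\rceil})$. The monotonicity of $g_k$ and of $g_k/k$ gives
\begin{equation}\label{eq:gbound}
g_k\le h(1+k/\ell).
\end{equation}
Define the following event, which depends only on $Z_0$:
\[
H=G\cap\big\{|c_k-\tilde g_k|\le\delta\sqrt h\,(1+k/\ell)\text{ for all }k\ge1\big\}.
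\]

\begin{lemma}\label{lem:tilt}
For large $n$, the measure $\QQ$ is well defined, $\QQ(H^c)$ is negligible, and each moment of $Z_0(t)/n$ under $\QQ$ is bounded. Uniformly in $s\le t$ and $k\ge1$,
\[
\EE_\QQ[Z_0(s)\mid G]=ne^{\lambda_0s}(1+O(\nu\log^3n)),\qquad \tilde g_k=g_k(1+O(\nu\log^3n)).
\]
\end{lemma}

\begin{proof}
The weights $w_k$ are linear in the sensitive path. Hence $\EE[z^{Z_1(t)}\mid Z_0]=\prod_ie^{\Psi(\xi_i)}$, where $\Psi(\xi)=\sum_kw_k(\xi)(z^k-1)$. Under $\QQ$, the paths $\xi_i$ are therefore independent, with density proportional to $e^{\Psi}$.

Let $M=\sup_{s\le t}\xi(s)$. Then $\sum w_k(\xi)z^k\le(\nu M/r)\log(1+\ell)$ and $\sum w_k(\xi)\le\nu Mt$, so $|\Psi|\le C\nu M\log n$. By the gambler's ruin formula, $\PP(M>i)\le(r_0/d_0)^i$ for integers $i\ge1$. It follows that $\EE[M^je^{|\Psi|};M>L]$ is negligible for each $j$, while $e^\Psi=1+O(\nu\log^3n)$ on $\{M\le L\}$. This shows that $\QQ$ is well defined, that $\QQ(G^c)$ is negligible, and that the moments are bounded. It also gives the two displayed estimates, since $\EE\xi(s)=e^{\lambda_0s}\ge n^{-C}$.

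Given $G$, the variable $c_k$ is a sum of independent terms in $[0,\nu L/r]$. Its mean is at most $2h(1+k/\ell)$. By Bernstein's inequality, the $k$-th condition in $H$ fails with probability at most $2\exp(-c\delta^2(1+k/\ell)/(\nu L))$. The sum over $k$ is negligible, because $\delta^2/\nu=n^{\alpha/3}/\mu$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that $\QQ(Z_1(t)=n,H)$ is at least a fixed negative power of $n$. Then $\PP_t(H^c)$ is negligible and $\EE_t[Z_0(t)]\le2nL$. If $F\ge0$ is a function of the clone sizes before the last jump, and is bounded by a fixed power of $n$ when their sum is $n$, then
\[
\EE_t[F]\le C\,\EE_\QQ[F\mid Z_1(t)=n,\ H]+o(1).
\]
\end{lemma}

\begin{proof}
We may replace $\EE$ by $\EE_\QQ$ in \eqref{eq:palm}, since the density is constant on $\{Z_1(t)=n\}$. By Lemma \ref{lem:passage}, the denominator is then at least $cn\,\QQ(Z_1(t)=n,H)$. On $H$, we have $Z_0(t)\le nL$, and the weight $\nu Z_0(t)+rn$ is at most $Cn$. The contribution of $H^c$ to each numerator is negligible, by Lemma \ref{lem:tilt} and the Cauchy--Schwarz inequality.
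\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

Write $t=t_n$ and $b=b_{y_n}$. For any sequence $t_n$, \eqref{eq:zeta} and \eqref{eq:SJ} give
\begin{equation}\label{eq:scales}
Km\Lambda_1(b)\sim n,\qquad \omega_n=\frac{K\Lambda_1(b)^2}{\Lambda_2(b)} .
\end{equation}

\emph{Step 1: the choice of $\ell$.} By \eqref{eq:comp}, we have $\omega_n\asymp Kb\Lambda_1(b)\le K$, and hence $\ell^*:=m/b\asymp n/\omega_n$. So $cn^\alpha\le\ell^*=o(n)$. Also, $b\Lambda_1(b)=\EE U\le\EE[(W/b)^{\kappa/2}]=Cb^{-\kappa/2}$. Therefore $b$ and $m$ are bounded by a power of $n$, and $t=O(\log n)$. This last argument needs only that $\omega_n$ is bounded away from zero.

The sum $\sum\tilde g_kq^k$ is continuous in $\ell$. By Lemmas \ref{lem:sums} and \ref{lem:tilt}, it is asymptotic to $Km\Lambda_1(m/\ell)$ for $\ell\asymp\ell^*$. By \eqref{eq:comp}, the ratio $\Lambda_1(m/\ell)/\ell$ is increasing in $\ell$. So for fixed $\epsilon\in(0,1)$ and large $n$, the sum is below $n$ at $(1-\epsilon)\ell^*$ and above $n$ at $(1+\epsilon)\ell^*$. We can therefore choose $\ell\sim\ell^*$ with
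\[
\sum_k\tilde g_kq^k=n .
\]
By \eqref{eq:logder}, $\Lambda_j(m/\ell)\sim\Lambda_j(b)$. Lemma \ref{lem:sums} and \eqref{eq:scales} now give
\begin{equation}\label{eq:targets}
\sum_k\frac{g_kq^k}k\sim n^{1-\alpha}J(y_n),\qquad \sum_kkg_kq^k\sim\frac{n^2}{\omega_n}.
\end{equation}
The monotonicity of $g_k$ and $g_k/k$ gives $\sum g_kq^k\asymp\ell g_{\lceil\ell\rceil}$. Hence $h\asymp n/\ell\asymp\omega_n\to\infty$.

\emph{Step 2: a lower bound for the conditioning event.} In Steps 2 and 3 we work under $\QQ$, given a path $Z_0$ in $H$. The estimates are uniform in the path. We have $c_k\le Ch(1+k/\ell)$ for all $k$. For fixed $B\ge2$ and large $n$, we also have $c_k\ge h/2$ for $\ell\le k\le B\ell$. Thus $Z_1(t)$ has mean $n+O(\delta\sqrt h\,\ell)$ and variance of order $h\ell^2$, and $\sum k^2c_kq^k\le Ch\ell^3$. The Berry--Esseen bound gives, for large $n$,
\[
\QQ(\ell\le n-Z_1(t)\le B\ell\mid Z_0)\ge\frac{c(B-1)-C}{\sqrt h},
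\]
where $c$ and $C$ do not depend on $B$. Fix $B$ so that the numerator is at least one. Then \eqref{eq:mecke} yields
\begin{equation}\label{eq:lower}
n\,\QQ(Z_1(t)=n\mid Z_0)=\sum_kc_kq^k\,\QQ(Z_1(t)=n-k\mid Z_0)\ge c\sqrt h .
\end{equation}
In particular, Lemma \ref{lem:transfer} applies.

\emph{Step 3: concentration.} For $j\in\{0,2\}$, let $Y=\sum k^jN_k$. Its conditional mean $\bar Y=\sum k^{j-1}c_kq^k$ is at least $ch\ell^j$. Its conditional variance $\sum k^{2j-1}c_kq^k$ equals $\bar Y$ if $j=0$, and is at most $Ch\ell^4$ if $j=2$. In both cases the variance is at most $C\bar Y^2/h$. By \eqref{eq:mecke},
\begin{align*}
n\,\EE_\QQ[(Y-\bar Y)^2;Z_1(t)=n\mid Z_0]
&=\sum_kc_kq^k\,\EE_\QQ[(Y-\bar Y+k^j)^2;Z_1(t)=n-k\mid Z_0]\\
&\le2\sup_k(c_kq^k)\,\mathrm{Var}_\QQ(Y\mid Z_0)+2\sup_k(c_kq^kk^{2j})\\
&\le C\bar Y^2 .
\end{align*}
Dividing by \eqref{eq:lower}, we obtain
\[
\EE_\QQ[(Y/\bar Y-1)^2\mid Z_1(t)=n,\ Z_0]\le C/\sqrt h\to0 .
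\]
On $H$, the mean $\bar Y$ differs from $\sum k^{j-1}\tilde g_kq^k$ by $O(\delta\sqrt h\,\ell^j\log n)=o(\bar Y)$. So $\bar Y$ is asymptotic to the corresponding quantity in \eqref{eq:targets}.

Lemma \ref{lem:transfer} now gives convergence in $L^2$ under $\PP_t$ for the clone sizes before the last jump. That jump changes the number of clones by at most one. It changes the sum of squared sizes by at most $2n+1$, which is $o(n^2/\omega_n)$ because $\omega_n\le CK=o(n)$. This proves the limit. Uniformity follows because the sequence $t_n$ was arbitrary, and $\omega_n\ge n^{1-\alpha}/S(y_0)$ when $y_n\ge y_0$. \qed

\subsection{Proof of Theorem \ref{thm:early}}

Let $T=\zeta_n-y$. We use the fact that if $j$ resistant cells are present, then $e^{-\lambda u}$ times the number of their descendants after time $u$ has mean $j$ and variance at most $Cj$, for all $u\ge0$.

We first show that $\PP(\gamma_n\le T-2\epsilon\mid A_{n,y})$ is negligible for each $\epsilon>0$, uniformly in $y\ge0$. We may assume that $T>2\epsilon$. Put $t=T-\epsilon$ and $a=e^{\lambda\epsilon/2}-1$. By the strong Markov property and Chebyshev's inequality,
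\[
\PP(\gamma_n\le T)\ge\tfrac12\PP(Z_1(t)=n),\qquad \PP(\gamma_n\le T-2\epsilon)\le2\,\PP(Z_1(t)\ge(1+a)n).
\]
Take $\ell$, $z$ and $\QQ$ as in the preceding proof for this $t$. Then $m/\ell\sim b_{y+\epsilon}\le b_\epsilon<1$. Since $1/\beta\ge1+1/m$ and $1\le m\le Cn^\alpha$,
\[
z\ge\frac{1+1/m}{1+1/\ell}\ge1+cn^{-\alpha}.
\]
By Markov's inequality and \eqref{eq:lower},
\[
\frac{\PP(Z_1(t)\ge(1+a)n)}{\PP(Z_1(t)=n)}\le\frac{z^{-an}}{\QQ(Z_1(t)=n)}\le ne^{-cn^{1-\alpha}},
\]
which proves the claim.

By Proposition \ref{prop:mono}, $S$ is bounded and uniformly continuous on $[0,\infty)$. On $A_{n,y}$, we also have
\[
1\le J(\zeta_n-\gamma_n)/J(y)\le e^{\lambda(T-\gamma_n)}\le Cn^\alpha .
\]
Integrating Theorem \ref{thm:exact} over the law of $\gamma_n$ given $A_{n,y}$ proves the two statements at time $\gamma_n$.

It remains to treat $R_n(T)$. Let $X$ be the vector of clone sizes at $\gamma_n$. Let $X'$ be $e^{-\lambda(T-\gamma_n)}$ times the vector at $T$, with extra coordinates for new clones. The event $A_{n,y}$ is determined at $\gamma_n$, so the process evolves without conditioning after that time. By Lemma \ref{lem:transfer}, $\EE[Z_0(\gamma_n)\mid A_{n,y}]\le2nL$. Hence the new clones contribute $O(\nu nL)=o(n)$ to the expectations of both $\|X'\|_1$ and $\|X'\|_2^2$. With the variance bound for the old clones, this gives, under $\PP(\cdot\mid A_{n,y})$,
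\[
\EE\|X'-X\|_2^2\le Cn,\qquad \|X'\|_1/n\to1\text{ in probability},\qquad \PP(\|X'\|_1<n/2)\le C/n .
\]
We have already shown that $n^{-1-\alpha}\|X\|_2^2-S(y)\to0$ in $L^1$. By the first bound, the same is true of $X'$. Now $R_n(T)=\|X'\|_2^2/\|X'\|_1^2$. On $\{\|X'\|_1\ge n/2\}$, the factor $n^2/\|X'\|_1^2$ is bounded and tends to one in probability. The complementary event contributes $O(n^{-\alpha})$, since $R_n\le1$. \qed

\subsection{Proof of Corollary \ref{cor:dom}}

Since $\gamma_n-\zeta_n\to0$ in probability, Theorem \ref{thm:exact} shows that $n^{\alpha-1}I_n(\gamma_n)\to J(0)$ in probability without conditioning. Given $A_{n,y}$, the limit is $J(y)>J(0)$. For $x\le n^{1-\alpha}(J(0)+J(y))/2$, the conditional probability therefore tends to one uniformly. For larger $x$, the unconditional probability tends to zero uniformly. \qed

\subsection{Proof of Theorem \ref{thm:late}}

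\emph{Step 1: the weights.} Here $S(y_n)\to\infty$, so $b=b_{y_n}\to\infty$. As $b\to\infty$, the function $\Lambda_0(b)$ is asymptotic to a constant times $b^{-\kappa}$ if $\rho\ne1$, and to $b^{-1}\log b$ if $\rho=1$. In either case it is regularly varying with index $-\kappa$. The monotone density theorem \cite[Section 1.7]{BGT} gives $b\Lambda_1\sim\kappa\Lambda_0$ and $b\Lambda_2\sim(1+\kappa)\Lambda_1$. So \eqref{eq:scales} yields
\[
\omega_n\sim\frac{\kappa K\Lambda_0(b)}{1+\kappa},\qquad \frac mn\sim\frac b{(1+\kappa)\omega_n}\to\infty .
\]
It follows that $\chi_n:=K\Lambda_0(m/n)\to\chi$. When $\omega=0$, this holds because $m/n\ge b$ eventually. Also $\beta^n\to1$, and $\chi_n\ge n^{-C}$ because $t=O(\log n)$.

By Lemma \ref{lem:sums}, $\chi_n^{-1}\sum_k(g_k/k)e^{-uk/n}\to u^{-\kappa}$ for each $u>0$. The continuity theorem for Laplace transforms \cite[XIII.1]{F} and the monotonicity of $g_k/k$ give, locally uniformly in $x>0$,
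\begin{equation}\label{eq:power}
\frac1{\chi_n}\sum_{k\le xn}\frac{g_k}k\to\frac{x^\kappa}{\Gamma(1+\kappa)},\qquad \frac{g_{\lceil xn\rceil}}{\chi_n}\to\frac{x^\kappa}{\Gamma(\kappa)}.
\end{equation}
Take $\ell=n$, so that $h=O(1)$. On $H$ we have $|c_k-g_k|\le C\delta(1+k/n)$. Hence $\QQ(Z_1(t)=0\mid Z_0)=\exp(-\sum c_kq^k/k)\to e^{-\chi}$ uniformly on $H$. Considering a single clone of size $n$, and using Lemma \ref{lem:tilt}, we obtain
\begin{equation}\label{eq:oneclone}
\QQ(Z_1(t)=n,H)\ge\frac cn\,\EE_\QQ[c_n;H]\ge\frac{c\chi_n}n .
\end{equation}
So Lemma \ref{lem:transfer} applies.

\emph{Step 2: the case $\omega=0$.} By \eqref{eq:mecke}, on $H$,
\[
n\,\QQ(Z_1(t)=n,\ I_n(t)\ge2\mid Z_0)=\sum_{k<n}c_kq^k\,\QQ(Z_1(t)=n-k\mid Z_0)\le o(1)\max_{k\le n}c_k .
\]
For $k\le n$, we have $k(1-x)^{k-1}\le\min(n,1/x)\le2/(1/n+x)$. By \eqref{eq:weights}, \eqref{eq:approx} and Lemma \ref{lem:tilt},
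\[
\EE_\QQ\Big[\max_{k\le n}c_k\,\Big|\,G\Big]\le CK\int_0^1\frac{(1+mx)^{-\rho}}{1/n+x}\,dx\le C\chi_n .
\]
With \eqref{eq:oneclone}, this gives $\QQ(I_n(t)\ge2\mid Z_1(t)=n,H)\to0$. We now apply Lemma \ref{lem:transfer}, and note that on $H$ the last jump is a mutation with probability $O(\nu L)$. This proves the theorem for $\omega=0$.

\emph{Step 3: the case $\omega>0$, given the population size.} Let $\tau=n^{-1}\log^3n$ and $t'=t-\tau$, and let $c_k'$ and $g_k'$ be the weights at time $t'$. The $g'_k$ also satisfy \eqref{eq:power}. The Bernstein argument in Lemma \ref{lem:tilt} applies to the $c_k'$ as well. After removing a negligible event from $H$, we may thus assume that $|c_k'-g_k'|\le C\delta(1+k/n)$ on $H$. Since $\PP_t(H^c)\to0$, it suffices to prove convergence given $Z_0$, uniformly on $H$.

Let $j\le n$ with $j\sim n$. Given $Z_0$ and $Z_1(t')=j$, the probability of $i$ clones with sizes $k_1,\dots,k_i$ in random order is proportional to
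\[
\frac j{i!}\prod_{l=1}^i\frac{c'_{k_l}}{k_l},\qquad k_1+\dots+k_i=j .
\]
The largest part is at least $j/i$, and both $\max_{k\le n}c_k'$ and $\sum_{k\le n}c_k'/k$ are bounded. So the total mass for a given $i$ is at most $C^i/i!$. For the same reason, by \eqref{eq:power}, the terms with some part below $\epsilon n$ have mass at most $C_i\epsilon^\kappa+o(1)$ for small $\epsilon$. The remaining terms form Riemann sums for the density
\[
\frac{\chi^i}{i!\,\Gamma(\kappa)^i}\prod_{l=1}^ix_l^{\kappa-1}
\]
on the simplex, whose total mass is $\chi^i/(i!\,\Gamma(i\kappa))$. Hence the clones at time $t'$ converge to the law in the theorem, uniformly for $n-\log^4n\le j\le n$.

\emph{Step 4: the case $\omega>0$, given the recurrence time.} We continue to condition on $Z_0$. Let $E$ be the event that $Z_1\le n$ on $[t',t]$, and that either $Z_1(t')>n-\log^2n$ or $Z_1$ makes more than $\log^4n$ jumps in $[t',t]$. Given $Z_1(t')=j\le n$, this event has negligible probability. Indeed, the jump rate is at most $Cn$ while $Z_1\le n$, which handles the second alternative. For the first, fix $a>0$ with $de^a<r$. Then $\EE e^{-a(Z(\tau)-1)}\le1-c\tau$, so the probability that $Z_1(t)\le n$ is at most $e^{a(n-j)-cj\tau}$.

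With $p_0$ as in Lemma \ref{lem:passage}, we have
\[
\PP(Z_1(t')\le n\mid Z_0)\le p_0(t')\exp\Big(\sum_{k\le n}c_k'/k\Big)\le Cp_0(t')\le Ce^{\nu nL\tau}p_0(t)\le Cp_0(t).
\]
On the other hand, Lemma \ref{lem:passage} gives
\[
\PP(Z_1(t)=n,\ \gamma_n>t\mid Z_0)\ge c\,p_0(t)c_n\beta^n/n\ge c\,p_0(t)/n .
\]
Therefore $\PP_t(E\mid Z_0)$ is negligible.

Now condition also on a path of $Z_1$ on $[t',t]$ outside $E$. Its initial value $j$ lies in $[n-\log^4n,\,n-\log^2n]$. The jump rates of $Z_1$ depend on the clones only through their total size. So the clones at time $t'$ have the law $\PP(\cdot\mid Z_1(t')=j,\gamma_n>t',Z_0)$. By Lemma \ref{lem:passage}, this law is within $o(1)$ in total variation of the law in Step 3. At most $\log^4n+1$ jumps follow, and each is a mutation with probability $O(\nu L)$. With probability tending to one, no clone is created. No clone is lost either, since the limiting frequencies are positive. The frequencies change by $o(1)$, and the proof is complete. \qed

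\subsection{Proof of Theorem \ref{thm:finite}}

Put $a(s)=\nu ne^{\lambda_0s}$. The process $Z_1$ is a pure birth process with rate $a(s)+rj$ in state $j$. Its jump times $0=\tau_0<\tau_1<\dots<\tau_{n+1}=\gamma_n$ have joint density
\[
\prod_{j=1}^{n+1}\big(a(\tau_j)+r(j-1)\big)\exp\Big(-\int_{\tau_{j-1}}^{\tau_j}\big(a(s)+r(j-1)\big)\,ds\Big).
\]
On the ordered set, this is a product of functions of the individual $\tau_j$. So given $\tau_{j+1}=u$ and the later jump times, $\tau_j$ has density proportional to $f_j(s)\mathbf 1\{s<u\}$, for a function $f_j$ that does not depend on the conditioning. This law is stochastically increasing in $u$. By backward induction, we can couple the jump times $\tau_j'$ under $\PP_{t'}$ and $\tau_j$ under $\PP_t$ so that $\tau_j'\le\tau_j$ for all $j$.

Given the jump times, cell $j$ founds a new clone with probability $a(\tau_j)/(a(\tau_j)+r(j-1))$. Otherwise it joins the clone of a uniformly chosen earlier cell, and these choices are independent. Use the same uniform variables and the same proposed parents in both copies. Since $a$ is decreasing, every founder under $\PP_t$ is a founder under $\PP_{t'}$. The genealogical forest under $\PP_{t'}$ is therefore obtained from the one under $\PP_t$ by deleting edges, and its partition is finer.

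Refinement cannot decrease the number of clones or increase the Simpson's Index. The last assertion follows because the law of $\gamma_n$ given $A_{n,y}$ is stochastically decreasing in $y$. \qed

\end{document}
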